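\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Nil Bohr$_0$-sets as exact sets of common differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Ye proved that every Nil$_d$ Bohr$_0$-set contains the
set of common differences of the $(d+1)$-term progressions in some
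syndetic set. We show that for $d\ge2$ every symmetric Nil$_d$
Bohr$_0$-set is \emph{equal} to such a set. Moreover, for $k\le d$ the
sets $\{n:U\cap T^{-n}U\cap\ldots\cap T^{-dn}U\ne\emptyset\}$ arising
in minimal $k$-step nilsystems are precisely the symmetric sets of
return times of a point to an open neighborhood in $k$-step nilsystems.
Both restrictions, $d\ge2$ and $k\le d$, are necessary.

In the converse direction, we show that in a metabelian nilsystem of
any step these sets are Nil$_d$ Bohr$_0$-sets. This proves the
metabelian case of a conjecture of Host, Kra and Maass for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

The comparison between difference sets and Bohr sets is a classical
theme, see for instance Veech \cite{V}. For longer progressions the
Bohr sets have to be replaced by the Nil$_d$ Bohr$_0$-sets of Host and
Kra \cite{HK}. The comparison is usually made up to inclusion. In this
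paper we determine the sets of common differences themselves.

\subsection{Nil-Bohr sets and common differences}
For a system $(X,T)$, $x\in X$ and $V\subset X$, put
$N(x,V)=\{n\in\Z:T^nx\in V\}$. A \emph{Nil$_d$ Bohr$_0$-set} is a
subset of $\Z$ containing some $N(x,V)$, where $V$ is an open
neighborhood of $x$ in a $d$-step nilsystem. For $S\subset\Z$ and
$U\subset X$ write
\begin{align*}
N_d(S)&=\{n\in\Z:S\cap(S-n)\cap\ldots\cap(S-dn)\ne\emptyset\},\\
N_d(U)&=\{n\in\Z:U\cap T^{-n}U\cap\ldots\cap T^{-dn}U\ne\emptyset\}.
\end{align*}

The main theorem of Huang, Shao and Ye (\cite[Theorem A]{HSY}, see also
\cite{HSY2}) says that each Nil$_d$ Bohr$_0$-set contains $N_d(U)$ for a
nonempty open set $U$ in a minimal $d$-step nilsystem. Hence it contains
$N_d(S)$ for a syndetic set $S$. They asked whether the sets $N_d(S)$
and the Nil$_d$ Bohr$_0$-sets form the same collection. Alweiss \cite{A}
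found a syndetic $S$ such that $N_2(S)$ is not a Nil$_d$ Bohr$_0$-set
for any $d$; see also Green \cite{G}. Alweiss and Farhangi \cite{AF}
obtained a version of the inclusion theorem for two-colorings and long
progressions.

Every set $N_d(S)$ is \emph{symmetric}, that is, invariant under
$n\mapsto-n$. So the strongest possible form of the inclusion theorem is
the following.

\medskip
\noindent{\bf Problem I:} {\em Is every symmetric Nil$_d$ Bohr$_0$-set
equal to $N_d(S)$ for some syndetic set $S$?}

\subsection{Dynamical versions}
For nilsystems there are two natural questions.

\medskip
\noindent{\bf Problem II:} {\em Which sets are equal to $N_d(U)$ for a
nonempty open set $U$ in a minimal nilsystem of step $k\le d$?}

\medskip
\noindent{\bf Problem III:} {\em Is $N_d(U)$ still a Nil$_d$
Bohr$_0$-set when the step of the minimal nilsystem is larger than $d$?}

\medskip
By the theorem of Huang, Shao and Ye, a positive answer to Problem III is
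equivalent to a conjecture of Host, Kra and Maass
\cite[Conjecture 5.4]{HKM}: a set of $d$-recurrence for $d$-step
nilsystems is a set of $d$-recurrence for all nilsystems. They proved the
case $d=1$. For Weyl systems, the sets of multiple recurrence were
described by Hern\'andez \cite{He}.

\subsection{Main results}
Our first two theorems solve Problems I and II for $d\ge 2$. A
\emph{$k$-step pro-nilsystem} is an inverse limit of $k$-step nilsystems.

\medskip
\noindent{\bf Theorem A}: {\em Let $d\ge2$. For every symmetric Nil$_d$
Bohr$_0$-set $A$ there is a syndetic set $S$ with $A=N_d(S)$.}

\medskip
\noindent{\bf Theorem B}: {\em Let $d\ge2$, $1\le k\le d$ and
$A\subset\Z$.
\begin{enumerate}
\item $A=N_d(U)$ for a nonempty open set $U$ in a minimal $k$-step
nilsystem if and only if $A$ is symmetric and $A=N(x,V)$ for an open
neighborhood $V$ of a point $x$ in a $k$-step nilsystem.
\item $A=N_d(U)$ for a nonempty open set $U$ in a minimal $k$-step
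pro-nilsystem if and only if $A$ is symmetric, $0\in A$, and $A-a$ is a
Nil$_k$ Bohr$_0$-set for each $a\in A$.
\end{enumerate}}

\medskip
Both theorems fail for $d=1$, and Theorem B fails for every $k>d$; see
\S\ref{range}. By Theorem A and Alweiss's example, for each $d\ge2$ the
symmetric Nil$_d$ Bohr$_0$-sets form a proper subcollection of the sets
$N_d(S)$ with $S$ syndetic.

The passage from inclusion to equality rests on the following closure
property, which holds well beyond nilsystems.

\medskip
\noindent{\bf Theorem C}: {\em Let $d\ge2$ and let $(X,T)$ be a minimal
system with an infinite equicontinuous factor. For any nonempty open sets
$V_1,V_2,\ldots\subset X$ there is an open set $U\subset X$ with}
$$N_d(U)=\bigcup_{j\ge1}N_d(V_j).$$

We call a nilsystem $G/\Gamma$ \emph{metabelian} if $[G,G]$ is abelian.
Weyl systems and $3$-step nilsystems are metabelian, and there are
non-affine metabelian nilsystems of arbitrarily large step.

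\medskip
\noindent{\bf Theorem D}: {\em Let $d\in\N$. If $U$ is a nonempty open
set in a metabelian nilsystem of any step, then $N_d(U)$ is a Nil$_d$
Bohr$_0$-set.}

\medskip
\noindent{\bf Corollary E}: {\em Let $d\ge2$ and let $U$ be as in
Theorem D. Then $N_d(U)=N_d(U')$ for an open set $U'$ in a minimal
$d$-step pro-nilsystem.}

\medskip
Thus the conjecture of Host, Kra and Maass holds in metabelian nilsystems
for every $d$ and every step. We do not settle it for general nilsystems;
see Remark \ref{limit}.

All five results are proved for an arbitrary pattern of $d+1$ integers
in place of $\{0,1,\ldots,d\}$, as explained in \S\ref{patterns}. If the
pattern is not symmetric, then no symmetry is required of $A$.

\subsection{Organization of the paper}
Section \ref{s-pre} fixes the notation and gives the examples showing
sharpness. Section \ref{s-nil} contains a uniform version of the
inclusion theorem. In Section \ref{s-sep} we place infinitely many
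progressions in a compact group so that they do not interact. Theorems C,
A, B and D are proved in Sections \ref{s-C}--\ref{s-D}. Section
\ref{s-app} treats general minimal and ergodic systems, and several
lengths at once.

\section{Preliminaries}\label{s-pre}

In this section we introduce patterns and check the ranges of $d$ and $k$
in the main results.

\subsection{Systems}
A \emph{system} is a homeomorphism $T$ of a compact metric space $X$. A
minimal system has an infinite equicontinuous factor if and only if there
are an infinite compact metrizable abelian group $K$, an element $\alpha$
generating a dense subgroup of $K$, and a continuous map $\pi:X\to K$
with
\begin{equation}\label{factor}
\pi(Tx)=\pi(x)+\alpha\qquad(x\in X).
\end{equation}
We write $\T=\R/\Z$, $\|\cdot\|$ for the distance to $0$ in $\T$, and
$BD^*$ for upper Banach density.

\subsection{Patterns}\label{patterns}
A \emph{pattern} is a finite set $C\subset\Z$ with $\min C=0$. Put
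$$N_C(S)=\{n:m+nC\subset S\text{ for some }m\in\Z\},\qquad
N_C(U)=\Big\{n:\bigcap_{c\in C}T^{-cn}U\ne\emptyset\Big\}.$$
The pattern is \emph{symmetric} if $C=\max C-C$. A set $A\subset\Z$ is
\emph{$C$-admissible} if $0\in A$ and, in case $C$ is symmetric, $A=-A$.
For nonempty $S$ and $U$, both $N_C(S)$ and $N_C(U)$ are $C$-admissible.

We prove the main results with $N_d$ replaced by $N_C$, where $|C|=d+1$,
and with ``symmetric'' replaced by ``$C$-admissible''. The following
elementary facts will be used.

\begin{enumerate}
\item[(P1)] $N_C(U)$ is unchanged when $U$ is replaced by $T^mU$ or by
its preimage under a factor map.
\item[(P2)] If $a\in N_C(U)$ and $W=\bigcap_{c\in C}T^{-ca}U$, then
$a+N_C(W)\subset N_C(U)$.
\item[(P3)] If $X$ is minimal, $x\in X$ and $U$ is nonempty and open,
then $N(x,U)$ is syndetic and $N_C(N(x,U))=N_C(U)$.
\item[(P4)] If $|C|\ge2$, a nonconstant affine map of $C$ into itself is
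a bijection, so it is the identity or the reflection. Hence $N_C(aC)$ is
$\{0,a,-a\}$ if $C$ is symmetric, and $\{0,a\}$ otherwise.
\end{enumerate}

We also use the topological correspondence principle \cite[\S2.4]{HSY}:
for each syndetic set $E$ there is a nonempty open set $V$ in a minimal
system with $N_C(V)\subset N_C(E)$.

\subsection{The ranges of $d$ and $k$}\label{range}
Let $A=6\Z+\{0,1,3,5\}$. It is symmetric and is a set of return times for
the rotation on $\Z/6\Z$. Suppose that $S-S=A$. Two distinct residues of
$S$ modulo $6$ cannot have the same parity, so there are at most two
residues. But two residues cannot produce both of the differences $1$ and
$3$. Hence Theorem A and, by (P3), Theorem B fail for $d=1$.

Now let $k>d$ and let $\alpha$ be irrational. The symmetric set
$\{n:\|n^k\alpha\|<1/4\}$ is the set of return times of a point to an
open neighborhood in a $k$-step Weyl system. Its complement is a set of
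$(k-1)$-recurrence by \cite[Theorem A]{FLW}. So it contains no set
$N_d(U)$ with $U$ nonempty and open in a minimal system.

\section{Nilsystems}\label{s-nil}

In this section we recall some standard material. We then show that the
system in the inclusion theorem can be chosen independently of the
neighborhood.

\subsection{Basic facts}
Let $G$ be a nilpotent Lie group with lower central series
$G=G_1\supset G_2\supset\cdots$, and let $\Gamma$ be a \emph{lattice},
that is, a discrete cocompact subgroup. A left translation on $G/\Gamma$
is a \emph{nilsystem}. It is \emph{$k$-step} if $G_{k+1}=\{e\}$.

Finite products of $k$-step nilsystems are $k$-step nilsystems, so the
Nil$_k$ Bohr$_0$-sets form a filter. Each orbit closure in a $k$-step
nilsystem is a minimal $k$-step nilsystem \cite{L}. Hence a minimal
subsystem of a countable product of $k$-step nilsystems is a $k$-step
pro-nilsystem. Using pro-nilsystems in the definition of Nil$_k$
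Bohr$_0$-sets gives the same sets.

\subsection{Reduction}
The usual suspension reduces our problems to connected groups.

\begin{lem}\label{susp}
Let $X=G/\Gamma$ be a nilsystem and $x\in X$. There is a nilsystem
$\widehat G/\widehat\Gamma$, with $\widehat G$ connected and simply
connected, such that for each open $V\ni x$ there is an open
$\widehat V\ni e\widehat\Gamma$ with
$$N(e\widehat\Gamma,\widehat V)=N(x,V)\quad\text{and}\quad
N_C(\widehat V)\subset N_C(V)\ \text{for all }C.$$
If $G$ is $k$-step or metabelian, then so is $\widehat G$.
\end{lem}

\begin{proof}
Let $T$ be the translation by $a$, and let $G^0$ be the identity
component of $G$, with Lie algebra $\g$. The set $X'=\bigcup_nT^nG^0x$ is
open, closed and invariant. The map $\theta=\log\Ad(a)$ is a nilpotent
derivation of $\g$. Let $\widehat\g=\g\rtimes\R\ba$, where
$[\ba,\xi]=\theta\xi$, and let $\widehat G$ be the corresponding simply
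connected group.

If $\mathfrak n_j$ is the Lie algebra of $\overline{G_j}$, then
$[\g,\mathfrak n_j]$ and $\theta\mathfrak n_j$ lie in
$\mathfrak n_{j+1}$. So for $j\ge2$ the $j$-th term of the lower central
series of $\widehat\g$ lies in $\mathfrak n_j$. This proves that
$\widehat G$ is nilpotent, and also the last assertion.

Let $\widehat X$ be the quotient of $X'\times\R$ by
$(y,\tau+1)\sim(Ty,\tau)$. The formulas
$$\exp(s\ba)[y,\tau]=[y,\tau+s],\qquad
\exp(\xi)[y,\tau]=[\exp(e^{-\tau\theta}\xi)y,\tau]\quad(\xi\in\g)$$
define a transitive action of $\widehat G$ on the compact manifold
$\widehat X$. The dimensions agree, so the stabilizer $\widehat\Gamma$ of
$[x,0]$ is a lattice. Since $\exp(\ba)[y,\tau]=[Ty,\tau]$, we may take
for $\widehat V$ the image of $(V\cap X')\times(-1/2,1/2)$.
\end{proof}

\subsection{Rational structures and polynomial maps}\label{poly}
Let $G$ be connected, simply connected and $m$-step, with lattice
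$\Gamma$. Let $\g=\g_1\supset\g_2\supset\cdots$ be the lower central
series of its Lie algebra. We use the following facts from
\cite[Chapter 5]{CG}.
\begin{itemize}
\item The $\Q$-span of $\log\Gamma$ is a rational form of $\g$, and each
$\g_j$ is rational. The set $\log\Gamma$ lies between two additive
lattices in this rational form.
\item Every rational form comes from a lattice, and lattices giving the
same form are commensurable.
\item A connected subgroup with rational Lie algebra meets $\Gamma$ in a
lattice. If it is normal, the image of $\Gamma$ in the quotient is a
lattice.
\end{itemize}

Fix an additive lattice $L\subset\log\Gamma$ of full rank, and put
$$\h=\bigoplus_{j=1}^mt^j\g_j\subset\g[t],\qquad
\h_\Z=\bigoplus_{j=1}^mt^j(L\cap\g_j).$$
Then $\h$ is an $m$-step Lie algebra with rational form $\Q\h_\Z$. We
regard $H=\exp\h$ as a group of polynomial maps $\R\to G$ under pointwise
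multiplication.

Take a lattice of $H$ for this rational form. Its logarithm lies in
$r^{-1}\h_\Z$ for some $r\in\N$. Its image under the automorphism
$t\mapsto qrt$ has logarithm in $q\h_\Z$. Taking intersections, we obtain
lattices $\Lambda_q$ of $H$ with
\begin{equation}\label{lattices}
\Lambda_q\subset\Lambda_1,\qquad\log\Lambda_q\subset q\h_\Z
\qquad(q\in\N).
\end{equation}
In particular $\gamma(c)\in\Gamma$ for $\gamma\in\Lambda_1$ and $c\in\Z$.

\subsection{A uniform inclusion theorem}
The next proposition refines \cite[Theorem A]{HSY}. As in that paper, the
starting point of a progression is eliminated by interpolation. The group
$P$ below is a Hall--Petresco group as in \cite{BHK}. A homomorphism
taking leading coefficients is also used in \cite{AF}.

\begin{prop}\label{uniform}
Let $(X,T)$ be a $k$-step nilsystem, $x\in X$, and let $C$ be a pattern
with $|C|>k$. There is a minimal $k$-step nilsystem $Y$, having an
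irrational rotation as a factor, such that for each open $V\ni x$ there
is a nonempty open $W\subset Y$ with $N_C(W)\subset N(x,V)$.
\end{prop}

\begin{proof}
By Lemma \ref{susp} we may use the setting of \S\ref{poly}, with $m=k$,
$x=e\Gamma$, and $T$ the translation by $\exp\ba$. By Lagrange
interpolation there is $q\in\N$ such that each real polynomial of degree
at most $k$ mapping $C$ into $q\Z$ has integer coefficients. Put
$\Lambda=\Lambda_q$ and
$$\mathfrak p=\operatorname{span}\{s^it^j\xi:1\le j\le k,\ 0\le i\le j,\
\xi\in\g_j\}\subset\h[s].$$
Evaluation at the points $s\in C$ embeds $\mathfrak p$ in $\h^C$ as a
rational subalgebra. So $P=\exp\mathfrak p$ has the lattice
$\Lambda_P=P\cap\Lambda^C$. By compactness, the injection
$P/\Lambda_P\to(H/\Lambda)^C$ is a homeomorphism onto its image.

Define $\sigma:\mathfrak p\to\g$ by $\sigma(s^it^j\xi)=\xi$ if $i=j$, and
$\sigma(s^it^j\xi)=0$ if $i<j$. This is a homomorphism of Lie algebras.
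If $\sum_jt^jp_j(s)\in\log\Lambda_P$, then $p_j(C)\subset qL$, so all
coefficients of $p_j$ lie in $L$. Thus $\sigma(\log\Lambda_P)\subset L$,
and $\sigma$ induces a continuous map $\bar\sigma:P/\Lambda_P\to
G/\Gamma$. Hence, given $V$, there is an open $W_0\ni e\Lambda$ such that
$\bar\sigma$ maps $(P/\Lambda_P)\cap W_0^C$ into $V$.

Let $b=\exp(t\ba)$ act on $H/\Lambda$, and let $n\in N_C(W_0)$. Then
there is $h\in H$ with $b^{cn}h\Lambda\in W_0$ for all $c\in C$. The
element $p=\exp(nst\ba)h$ of $P$ has coordinates $b^{cn}h$, and
$\bar\sigma(p\Lambda_P)=\exp(n\ba)\Gamma$. So $n\in N(x,V)$.

Finally, let $Y$ be the orbit closure of $(e\Lambda,0)$ in the product of
$H/\Lambda$ with an irrational rotation of $\T$, and let
$W=Y\cap(W_0\times\T)$.
\end{proof}

\section{Separating progressions in a compact group}\label{s-sep}

To realize a prescribed set of differences we insert one progression for
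each difference. The difficulty is that each inserted progression needs a
whole neighborhood which forms no configuration with the infinitely many
later ones, whatever their differences are. In this section we reserve
room for all later progressions in advance.

Let $K$ and $\alpha$ be as in \eqref{factor}, and fix an integer $D\ge2$.
A triple $(z_1,z_2,z_3)\in K^3$ is \emph{collinear} if
$$\lambda_1z_1+\lambda_2z_2+\lambda_3z_3=0$$
for some integers with $0<|\lambda_i|\le D$ and
$\lambda_1+\lambda_2+\lambda_3=0$. The set of collinear triples is closed
and invariant under permutations. If $c_1,c_2,c_3\in\{0,\ldots,D\}$ are
distinct, then the points $z_i=z+c_ir$ are collinear, since
\begin{equation}\label{three}
(c_2-c_3)z_1+(c_3-c_1)z_2+(c_1-c_2)z_3=0.
\end{equation}

A set $\Omega\subset K\times K$ \emph{covers} $J\subset K$ if for each
$r\in J$ there is $x$ with $(x,r)\in\Omega$. We write
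$$\langle\Omega\rangle=\{x+cr:(x,r)\in\Omega,\ c\in\{0,\ldots,D\}\}.$$

\subsection{Some lemmas}
Characters of $K$ are written additively, with values in $\T$. The dual
group $\widehat K$ is infinite and embeds in $\T$ by
$\chi\mapsto\chi(\alpha)$. So multiplication by a nonzero integer is
finite-to-one on $\widehat K$.

\begin{lem}\label{cut}
Let $Q\subset K\times K$ be an open set covering a compact set $J$, and
let $\lambda\in\Z\setminus\{0\}$. For all but finitely many
$\chi\in\widehat K$ the following holds: for every continuous
$f:K\to\T$, the open set
$$\{(x,r)\in Q:\|\lambda\chi(x)+f(r)\|<1/4\}$$
covers $J$.
\end{lem}

\begin{proof}
By compactness there are finitely many nonempty open sets $I\subset K$
such that for each $r\in J$ one of them satisfies $I\times\{r\}\subset
Q$. Fix such an $I$, and suppose that $\|\lambda\chi+\theta\|\ge1/4$ on
$I$ for some $\theta\in\T$. Then $g=\cos2\pi(\lambda\chi+\theta)$
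satisfies $g+g^2\le0$ on $I$. Integrating against Haar measure $\mu$
gives
$$\tfrac12\mu(I)\le|\widehat{1_I}(\lambda\chi)|
+\tfrac12|\widehat{1_I}(2\lambda\chi)|.$$
By Bessel's inequality this holds for only finitely many $\chi$.
\end{proof}

In the next proof we treat the diagonal first and then use one new
character for each pair of pieces. This idea comes from the constructions
of Haight \cite{Ha} and Ruzsa \cite{R} of sets of residues with all
differences and few sums.

\begin{lem}\label{avoid}
Let $\Omega$ be an open set covering $K$, and let $F\subset K$ be finite.
There are an open set $\Omega'\subset\Omega$ covering $K$ and an open set
$O\ni0$ such that no collinear triple has one or two terms in $F+O$ and
its remaining terms in $\langle\Omega'\rangle$.
\end{lem}

\begin{proof}
We first prove this with $F$ in place of $F+O$. Write $\omega=(x,r)$ and
$\omega'=(x',r')$. We need finitely many functions of the forms
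$$\Psi(\omega)=z+\lambda x+\nu r,\qquad
\Phi(\omega,\omega')=z+\lambda x+\nu r+\lambda'x'+\nu'r'$$
to have no zeros on $\Omega'$ and $\Omega'\times\Omega'$ respectively.
Here $z\in K$, the coefficients are integers, and $\lambda$, $\lambda'$
and $\lambda+\lambda'$ are nonzero. Each requirement passes to subsets.
So it suffices to meet one of them by shrinking an arbitrary open set
$\Omega$ which covers $K$.

For $\Psi$, Lemma \ref{cut} gives a character $\chi$ such that the part
of $\Omega$ where $\|\chi\circ\Psi-1/2\|<1/4$ covers $K$. On this part
$\Psi\ne0$.

For $\Phi$, note that $\omega\mapsto\Phi(\omega,\omega)$ is a function of
the first form, because $\lambda+\lambda'\ne0$. So we may assume that it
has no zeros on $\Omega$. Then each point of $\Omega$ has an open
neighborhood $Q\subset\Omega$ with $\Phi\ne0$ on $Q\times Q$. By
compactness there are such sets $Q_1,\ldots,Q_l$ and compact sets
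$J_1,\ldots,J_l$ with union $K$, such that $Q_i$ covers $J_i$.

Now go through the ordered pairs $(i,j)$ with $i\ne j$. For each pair
choose a character $\chi$ which satisfies Lemma \ref{cut} for both
current triples $(Q_i,J_i,\lambda)$ and $(Q_j,J_j,\lambda')$. Replace
$Q_i$ and $Q_j$ by their subsets on which
$$\|\chi(z+\lambda x+\nu r)\|<1/4\quad\text{and}\quad
\|\chi(\lambda'x'+\nu'r')-1/2\|<1/4,$$
respectively. They still cover $J_i$ and $J_j$. On $Q_i\times Q_j$ we now
have $\|\chi\circ\Phi-1/2\|<1/2$, so $\Phi\ne0$ there. After the last
pair, $\bigcup_iQ_i$ meets the requirement.

Once all requirements are met, shrink the set once more, to an open set
$\Omega'$ which covers $K$ and has closure inside the previous set. The
compact sets $F\times F\times\langle\overline{\Omega'}\rangle$ and
$F\times\langle\overline{\Omega'}\rangle\times
\langle\overline{\Omega'}\rangle$ contain no collinear triple. This
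remains true when $F$ is replaced by $F+O$ with $O$ small.
\end{proof}

\subsection{The separation property}

\begin{prop}\label{sep}
For any $r_1,r_2,\ldots\in K$ there are nonempty open sets $O_i\subset K$
such that the sets $B_i=O_i+\{0,r_i,\ldots,Dr_i\}$ have the following
property: if $B_i\times B_j\times B_l$ contains a collinear triple, then
$i=j=l$. If $r_1=0$, then $O_1$ depends only on $K$ and $D$.
\end{prop}

\begin{proof}
Let $\Omega_0=K\times K$. Given an open set $\Omega_{i-1}$ covering $K$,
choose $x_i$ with $(x_i,r_i)\in\Omega_{i-1}$. Apply Lemma \ref{avoid} to
$\Omega_{i-1}$ and $F_i=x_i+\{0,r_i,\ldots,Dr_i\}$. This gives
$\Omega_i\subset\Omega_{i-1}$ and an open set $O_i'\ni0$. Put
$$O_i=\{x\in x_i+O_i':(x,r_i)\in\Omega_{i-1}\}.$$
Then $B_i\subset F_i+O_i'$, and
$B_j\subset\langle\Omega_{j-1}\rangle\subset\langle\Omega_i\rangle$ for
$j>i$. A collinear triple whose indices are not all equal would therefore
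contradict the choice made at its smallest index. The last assertion
holds because the first step uses only $K$, $D$ and $r_1$.
\end{proof}

\begin{lem}\label{nomix}
Let $T$ be a bijection of a set $X$ and let $\pi:X\to K$ satisfy
\eqref{factor}. Let $U_i\subset\pi^{-1}B_i$, with $B_i$ as above, and let
$U=\bigcup_iU_i$. For every pattern $C\subset[0,D]$ with $|C|\ge3$ and
every $n\in\Z$,
$$\bigcap_{c\in C}T^{-cn}U=\bigcup_i\bigcap_{c\in C}T^{-cn}U_i.$$
\end{lem}

\begin{proof}
Suppose that $T^{cn}x\in U_{i(c)}$ for $c\in C$. By \eqref{three}, any
three of the points $\pi(x)+cn\alpha\in B_{i(c)}$ are collinear. Hence
$i(c)$ does not depend on $c$.
\end{proof}

\section{Proof of Theorem C}\label{s-C}

In this section $(X,T)$ is minimal and $\pi:X\to K$ is as in
\eqref{factor}. We prove Theorem C and then describe all the sets
$N_C(U)$ with $U\subset X$ open.

\subsection{Countable unions}
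Theorem C is a special case of the following.

\begin{thm}\label{union}
Let $D\ge2$ and let $V_1,V_2,\ldots\subset X$ be nonempty open sets.
There is a nonempty open set $U\subset X$ such that
$N_C(U)=\bigcup_jN_C(V_j)$ for all patterns $C\subset[0,D]$ with
$|C|\ge3$.
\end{thm}

\begin{proof}
Enumerate as $(j_i,C_i,a_i)$, $i\ge1$, all triples $(j,C,a)$ with $C$ as
in the statement and $a\in N_C(V_j)$. Apply Proposition \ref{sep} with
$r_i=a_i\alpha$. By minimality there is $m_i$ such that the open set
$$W_i=\pi^{-1}O_i\cap T^{m_i}\bigcap_{c\in C_i}T^{-ca_i}V_{j_i}$$
is nonempty. Put $U_i=\bigcup_{c\in C_i}T^{ca_i}W_i$ and
$U=\bigcup_iU_i$. Then
$$a_i\in N_{C_i}(U_i),\qquad U_i\subset\pi^{-1}B_i\cap T^{m_i}V_{j_i}.$$
The first relation gives $\bigcup_jN_C(V_j)\subset N_C(U)$. The second
relation and Lemma \ref{nomix} give
$N_C(U)=\bigcup_iN_C(U_i)\subset\bigcup_jN_C(V_j)$.
\end{proof}

\subsection{The sets arising in a given system}
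We next realize a single difference $a$ with little excess. Give $K$ an
invariant metric.

\begin{lem}\label{one}
Let $a\in\Z$, and let $C,C'$ be patterns with $|C'|\ge3$. Assume that
$C'=C$ or $1\in C'$. If $\pi(W)$ has small enough diameter and
$V=\bigcup_{c\in C}T^{ca}W$, then for all $n\in\Z$
$$\bigcap_{c\in C'}T^{-cn}V\subset\bigcup_{c_0\in C}\
\bigcup_{\lambda\in N_{C'}(C)}T^{c_0a}
\bigcap_{c\in C'}T^{-c(n-\lambda a)}W.$$
In particular $N_{C'}(V)\subset aN_{C'}(C)+N_{C'}(W)$.
\end{lem}

\begin{proof}
We may assume that $a\ne0$. Suppose that $T^{cn}x\in T^{f(c)a}W$ for all
$c\in C'$, where $f:C'\to C$. For distinct $c_1,c_2,c_3\in C'$ put
$$M=(c_2-c_3)f(c_1)+(c_3-c_1)f(c_2)+(c_1-c_2)f(c_3).$$
By \eqref{three}, the distance from $Ma\alpha$ to $0$ is at most a
constant times the diameter of $\pi(W)$. The integer $M$ has finitely
many possible values, and $\alpha$ has infinite order. So $M=0$ if the
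diameter is small enough.

Thus $f(c)=c_0+\lambda c$ with $c_0\in C$ and $\lambda\in\Q$. The slope
$\lambda$ is an integer: this is clear if $1\in C'$, and follows from
(P4) if $C'=C$. Hence $\lambda\in N_{C'}(C)$, and
$T^{c(n-\lambda a)}T^{-c_0a}x\in W$ for all $c\in C'$.
\end{proof}

\begin{thm}\label{fixed}
Let $|C|\ge3$ and $A\subset\Z$. The following statements are equivalent.
\begin{enumerate}
\item $A=N_C(U)$ for a nonempty open set $U\subset X$.
\item $A$ is $C$-admissible, and for each $a\in A$ there is a nonempty
open set $W\subset X$ with $a+N_C(W)\subset A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) follows from (P2).

(2)$\Rightarrow$(1). Let $a\in A$. By (P4) and admissibility,
$\lambda a\in A$ for each $\lambda\in N_C(C)$. Take the sets given by (2)
for these finitely many elements. By minimality, suitable translates of
them have a nonempty intersection $W$. By (P1),
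$aN_C(C)+N_C(W)\subset A$. Shrink $W$ so that Lemma \ref{one} applies.
Then $V_a=\bigcup_{c\in C}T^{ca}W$ satisfies $a\in N_C(V_a)\subset A$.
Now apply Theorem \ref{union} to the sets $V_a$, $a\in A$.
\end{proof}

\section{Proofs of Theorems A and B}\label{s-AB}

In this section $C$ is a pattern with $|C|=d+1\ge3$.

\subsection{Proof of Theorem A}
By Proposition \ref{uniform} and (P3), each Nil$_d$ Bohr$_0$-set contains
$N_C(E)$ for a syndetic set $E$. So Theorem A follows from the first part
of the next result. The second part shows that equality costs only a
constant factor in density.

\begin{thm}\label{upward}
Let $E\subset\Z$ and let $A\supset N_C(E)$ be $C$-admissible.
\begin{enumerate}
\item If $E$ is syndetic, then $A=N_C(S)$ for a syndetic set $S$.
\item In all cases $A=N_C(S)$ for a set $S$ with
$BD^*(S)\ge\kappa\,BD^*(E)$, where $\kappa>0$ depends only on $C$.
\end{enumerate}
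\end{thm}

\begin{proof}
Let $K=\T$, let $\alpha$ be irrational, and let $D=\max C$. Put $a_1=0$,
and list the elements of $A$ as $a_2,a_3,\ldots$, with repetitions if
necessary. Apply Proposition \ref{sep} with $r_i=a_i\alpha$. We first
find $z\in\T$ and a large set $E_1$ with
$$E_1\alpha+z\subset O_1,\qquad N_C(E_1)\subset N_C(E).$$

For (1), the correspondence principle gives a nonempty open set $V$ in a
minimal system $X$ with $N_C(V)\subset N_C(E)$. Passing to a minimal
subsystem of $X\times\T$, we may assume that there is a factor map
$\pi:X\to\T$ as in \eqref{factor}. After translating $V$, the set
$V_1=V\cap\pi^{-1}O_1$ is nonempty. Choose $x\in X$, and put $z=\pi(x)$
and $E_1=N(x,V_1)$. This set is syndetic.

For (2), the circle is covered by $M$ translates of $O_1$, where $M$
depends only on $D$. So for some $z$ the set
$E_1=\{m\in E:m\alpha+z\in O_1\}$ satisfies $BD^*(E_1)\ge BD^*(E)/M$.

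In both cases, for $i\ge2$ choose $m_i$ with $m_i\alpha+z\in O_i$, and
put $E_i=m_i+a_iC$. By (P4), $a_i\in N_C(E_i)\subset A$. Let
$S=\bigcup_{i\ge1}E_i$. Apply Lemma \ref{nomix} to the shift on $\Z$ and
the map $m\mapsto m\alpha+z$. It gives $N_C(S)=\bigcup_iN_C(E_i)=A$.
\end{proof}

\subsection{Proof of Theorem B}
Let $U$ be a nonempty open set in a minimal system $(X,T)$, and let
$x\in X$. Consider the system $(X^C,\prod_{c\in C}T^c)$, the point
$\bar x=(x,\ldots,x)$, and its open neighborhood
$\widetilde U=\bigcup_{m\in\Z}(T^{-m}U)^C$. By (P3),
$$N_C(U)=N(\bar x,\widetilde U).$$
Also, in any system, if $a\in N(x,V)$ then
\begin{equation}\label{translate}
N(x,V)-a=N(x,T^{-a}V)\quad\text{and}\quad x\in T^{-a}V.
\end{equation}
If $X$ is a $k$-step nilsystem or pro-nilsystem, then so is $X^C$. Hence
the conditions in (1) and (2) are necessary.

Conversely, let $A=N(x,V)$ be as in (1), and let $Y$ be given by
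Proposition \ref{uniform}. By \eqref{translate}, for each $a\in A$ there
is a nonempty open $W\subset Y$ with $N_C(W)\subset A-a$. So Theorem
\ref{fixed} applies in $Y$.

Finally let $A$ be as in (2). For each $a\in A$, Proposition
\ref{uniform} gives a minimal $k$-step nilsystem $Y_a$ and a nonempty
open $W_a\subset Y_a$ with $N_C(W_a)\subset A-a$. A minimal subsystem $Y$
of $\prod_{a\in A}Y_a$ is a $k$-step pro-nilsystem having every $Y_a$ as
a factor. By (P1), Theorem \ref{fixed} applies in $Y$. \qed

\section{Proof of Theorem D}\label{s-D}

In this section $C$ is a pattern with $|C|=d+1\ge2$. Here is the idea.
When $n$ returns to the origin in all $d$-step nilsystems, the limit of
$(T^{cn}x)_{c\in C}$ is described by a polynomial divisible by $t^{d+1}$.
We try to cancel it by moving $x$ slightly. The only obstructions are the
linear relations which stay bounded under such moves. We show that these
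relations are stable under differentiation and under division by $t$. It
follows that a relation among $d+1$ points cannot detect the limit
polynomial.

\subsection{Notations}
By Lemma \ref{susp} we may use the setting of \S\ref{poly}, with
$e\Gamma\in U$, with $T$ the translation by $\exp\ba$, and with
$\w=\g_2$ abelian.

Assume that $N_C(U)$ is not a Nil$_d$ Bohr$_0$-set. Then there is an
ultrafilter on $\Z$ which contains $\Z\setminus N_C(U)$ and all Nil$_d$
Bohr$_0$-sets. Limits in $n$ are taken along this ultrafilter. A
statement holds for \emph{most} $n$ if it holds on a member of the
ultrafilter, and a sequence is \emph{bounded} if it is bounded on such a
member.

The subspace $\h_{>d}=\bigoplus_{j>d}t^j\g_j$ is a rational ideal of $\h$
contained in $\w[t]$, and $\h/\h_{>d}$ is $d$-step. So the image of
$\exp(nt\ba)$ in $H/\exp(\h_{>d})\Lambda_q$ tends to the identity coset.
Hence, for each $q\in\N$, we can write
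\begin{equation}\label{decomp}
\exp(nt\ba)=\ep_n^q\gamma_n^q,\qquad\gamma_n^q\in\Lambda_q,\qquad
\ep_n^q\to\exp(p_q),\quad p_q\in\h_{>d}.
\end{equation}
Here $q$ is an index, and we omit it when $q=1$. The elements
$\gamma_n^q\gamma_n^{-1}=(\ep_n^q)^{-1}\ep_n$ converge and lie in the
discrete group $\Lambda_1$. Therefore
\begin{equation}\label{change}
p-p_q\in\h_\Z,\qquad\gamma_n^q=\exp(p-p_q)\gamma_n\ \text{ for most }n.
\end{equation}

Let $b_n$ and $\delta_n$ be the coefficients of $t$ in $\log\gamma_n$ and
$\log\ep_n$. By \eqref{change}, for most $n$ they are also the
coefficients of $t$ in $\log\gamma_n^q$ and $\log\ep_n^q$. Thus, for
every $q$,
\begin{equation}\label{linear}
n\ba=b_n+\delta_n,\qquad\delta_n\to0,\qquad
b_n\in qL\ \text{ for most }n.
\end{equation}

Let $\cE$ be the space of $\w$-valued polynomials in $t$ of degree at
most $m$, with its natural rational structure. On $\cE$ consider the
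operators
$$\partial f=\frac{df}{dt},\qquad\Delta f=\frac{f(t)-f(0)}t.$$
Let $\cA$ be the real algebra of operators on $\w$ generated by the
identity and the maps $\ad\xi$, $\xi\in\g$. It is commutative, since $\w$
is abelian, and it is spanned by rational operators. It acts on $\cE$ and
commutes with $\partial$ and $\Delta$.

For $\gamma\in H$ and $\xi\in\g$ put
$$v_\xi=v_\xi(\gamma)=\Ad(\gamma)\xi-\xi\in\cE.$$
This polynomial vanishes at $t=0$ and is linear in $\xi$. Let $b$ be the
coefficient of $t$ in $\log\gamma$. Since $\w$ is abelian, for
$\xi,\xi'\in\g$ and $w\in\w$ we have
\begin{equation}\label{ident}
v_{[\xi,\xi']}=[\xi,v_{\xi'}]-[\xi',v_\xi],\qquad
v_w=(e^{t\ad b}-1)w,\qquad[\xi,v_w]=v_{[\xi,w]}.
\end{equation}

Let $\cB$ be the $\Q$-vector space of rational linear functionals
$\varphi$ on $\cE$ which vanish on constants and satisfy
$$\varphi(\rho\,v_\xi(\gamma_n))\text{ is bounded for all }
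\rho\in\cA,\ \xi\in\g.$$
It is stable under composition with rational elements of $\cA$. By
\eqref{change}, $v_\xi(\gamma_n^q)=v_\xi(\gamma_n)+[p-p_q,\xi]$ for most
$n$. So $\cB$ does not change if $\gamma_n$ is replaced by $\gamma_n^q$.

\subsection{Some lemmas}

\begin{lem}\label{vanish}
If $\varphi\in\cB$, then for most $n$ we have $\varphi(v_w(\gamma_n))=0$
for all $w\in\w$.
\end{lem}

\begin{proof}
It suffices to take $w$ in a rational basis of $\w$. By \eqref{ident},
$\varphi(v_w(\gamma_n))$ is a polynomial in $b_n$ with rational
coefficients and no constant term. By \eqref{linear}, for each $M\in\N$
it lies in $M\Z$ for most $n$. As it is bounded, it is zero for most $n$.
\end{proof}

\begin{lem}\label{stable}
If $\varphi\in\cB$, then $\varphi\circ\partial\in\cB$ and
$\varphi\circ\Delta\in\cB$.
\end{lem}

\begin{proof}
Both functionals are rational and vanish on constants. We may replace
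$\varphi$ by $\varphi\circ\rho$ with $\rho\in\cA$ rational. So it
suffices to fix $\xi\in\g$ and to bound $\varphi(\partial
v_\xi(\gamma_n))$ and $\varphi(\Delta v_\xi(\gamma_n))$.

For $(s,\ep)\in\R\times H$ let $\gamma=\ep^{-1}\exp(st\ba)$. Then
$\Ad(\ep^{-1})\ba=\Ad(\gamma)\ba$. If $t\zeta\in\h$, then
$\zeta-\zeta(0)$ takes values in $\w$, and hence
\begin{equation}\label{meta}
[\zeta,\Ad(\gamma)\xi]=[\zeta,\xi]+[\zeta(0),v_\xi].
\end{equation}

Put $\eta=\ep^{-1}\partial\ep$. Then $t\eta\in\h$ and
\begin{equation}\label{logder}
(\partial\gamma)\gamma^{-1}=s\Ad(\gamma)\ba-\eta.
\end{equation}
Since $\partial v_\xi=[(\partial\gamma)\gamma^{-1},\Ad(\gamma)\xi]$ and
$\varphi$ vanishes on constants, we get
$$\varphi(\partial v_\xi)=s\,\varphi(v_{[\ba,\xi]})
-\varphi([\eta,\xi])-\varphi([\eta(0),v_\xi]).$$
Take $(s,\ep)=(n,\ep_n)$. The first term is zero for most $n$ by Lemma
\ref{vanish}. The other two are bounded, because $\ep_n$ is bounded and
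$\varphi\in\cB$. This proves the assertion for $\partial$.

For $\Delta$ we vary $(s,\ep)$ instead of $t$. Along a $C^1$ path
$\tau\mapsto(s(\tau),\ep(\tau))$, write $\ep^{-1}\dot\ep=t\zeta\in\h$,
where the dot denotes $d/d\tau$. Then
$$\dot\gamma\gamma^{-1}=t\big(\dot s\Ad(\gamma)\ba-\zeta\big).$$
The operator $\Delta$ removes the factor $t$. So the polynomial function
$F(s,\ep)=\varphi(\Delta v_\xi(\gamma))$ satisfies
\begin{equation}\label{dF}
\dot F=\dot s\,\varphi(v_{[\ba,\xi]})-\varphi([\zeta,\xi])
-\varphi([\zeta(0),v_\xi]).
\end{equation}

Let $\Sigma$ be the set of $(s,\ep)\in\R\times H$ such that
$$|\log\ep|\le M,\qquad\varphi(v_{[\ba,\xi]})=0,\qquad
|\varphi([\xi',v_\xi])|\le M$$
for all $\xi'$ in a fixed basis of $\g$. If $M$ is large, then
$(n,\ep_n)\in\Sigma$ for most $n$. So it is enough to show that $F$ is
bounded on $\Sigma$. By \eqref{dF}, there is a constant $M'$ such that
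along each $C^1$ path in $\Sigma$
\begin{equation}\label{variation}
|\dot F|\le M'\Big|\frac d{d\tau}\log\ep\Big|.
\end{equation}

The set $\Sigma$ is semialgebraic in the coordinates $(s,\log\ep)$. We
use two standard facts \cite[Chapters 3, 6 and 7]{vdD}. A semialgebraic
map has a semialgebraic section over its image. A semialgebraic function
on a half-line $[\tau_0,\infty)$ is eventually $C^1$ and monotone.

Suppose that $F$ is unbounded on $\Sigma$. Then $|F|(\Sigma)$ contains a
half-line. So there is a path in $\Sigma$, defined for large $\tau$, with
$C^1$ monotone coordinates and with $|F(s(\tau),\ep(\tau))|=\tau$. The
coordinates of $\log\ep(\tau)$ are monotone and bounded, so the right
side of \eqref{variation} is integrable. But the left side equals $1$.
This is a contradiction.
\end{proof}

\begin{lem}\label{integer}
For each $\varphi\in\cB$ there is $q\in\N$ with
$\varphi(\partial p_q)\in\Z$.
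\end{lem}

\begin{proof}
For $\gamma\in H$, with $b$ the coefficient of $t$ in $\log\gamma$, put
$$R(\gamma)=\varphi\big(v_b(\gamma)-(\partial\gamma)\gamma^{-1}+b\big).$$
This is a polynomial in $\log\gamma$ with rational coefficients and no
constant term. By \eqref{lattices} we can choose $q$ with
$R(\Lambda_q)\subset\Z$.

Let $\eta_n=(\ep_n^q)^{-1}\partial\ep_n^q$. By \eqref{logder} and
\eqref{linear}, for most $n$
$$(\partial\gamma_n^q)(\gamma_n^q)^{-1}
=b_n+\delta_n+v_{b_n}(\gamma_n^q)+v_{\delta_n}(\gamma_n^q)-\eta_n,$$
and therefore
$$\varphi(\eta_n-\delta_n)=R(\gamma_n^q)
+\varphi(v_{\delta_n}(\gamma_n^q)).$$
The last term tends to $0$, since $\delta_n\to0$ and $\varphi\in\cB$. The
left side tends to $\varphi(\partial p_q)$, since $p_q$ takes values in
the abelian algebra $\w$. So $\varphi(\partial p_q)$ is a limit of
integers.
\end{proof}

The number of points of $C$ enters only in the next lemma.

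\begin{lem}\label{nodes}
Let $\psi\in\cB$ have the form $\psi(f)=\sum_{c\in C}\chi_c(f(c))$, where
the $\chi_c$ are linear functionals on $\w$ with integer values on
$L\cap\w$. Then $\psi(p)\in\Z$.
\end{lem}

\begin{proof}
Let $\mathcal K\subset\cE$ be the common kernel of the elements of $\cB$.
By Lemma \ref{stable} it is invariant under $\Delta$ and $\partial$. By
Taylor's formula it is also invariant under translations of $t$. Let
$\cE_{>d}$ consist of the elements of $\cE$ divisible by $t^{d+1}$.

\medskip
\noindent{\bf Claim:} {\em If $f\in\cE_{>d}$ and $\partial f\in\mathcal
K$, then $\psi(f)=0$.}

\medskip
Write $\partial f=t^dg$. Applying powers of $\Delta$, we see that
$P(t)g(t)\in\mathcal K$ for every real polynomial $P$ of degree at most
$d$. By translation, $P(t)g(t+y)\in\mathcal K$ for all such $P$ and all
$y\in\R$. Given $c\in C$, choose $P$ equal to $1$ at $c$ and to $0$ at
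the other $d$ points of $C$. Since $\psi$ vanishes on $\mathcal K$, we
get $\chi_c(g(c+y))=0$ for all $y$. Thus $\chi_c\circ f$ is constant, and
it is zero because $f(0)=0$. This proves the Claim.

\medskip
By the Claim, the restriction of $\psi$ to $\cE_{>d}$ lies in the real
span of the restrictions of the functionals $\varphi\circ\partial$,
$\varphi\in\cB$. All these functionals are rational, so it lies in their
rational span. Hence $\psi=\varphi\circ\partial$ on $\cE_{>d}$ for a
single $\varphi\in\cB$. Lemma \ref{integer} gives $q$ with
$\psi(p_q)\in\Z$, and $\psi(p-p_q)\in\Z$ by \eqref{change}.
\end{proof}

\subsection{Proof of Theorem D}
Put $u(\xi)=\sum_{j\ge0}(-\ad\xi)^j/(j+1)!\in\cA$. The formula for the
differential of $\exp$ gives $\exp(\xi+w)=\exp(\xi)\exp(u(\xi)w)$ for
$w\in\w$. Write $v_\xi^n=v_\xi(\gamma_n)$. Since $\gamma_n(c)\in\Gamma$,
we obtain from \eqref{decomp} that
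\begin{equation}\label{orbit}
T^{cn}(\exp(\xi)\Gamma)
=\ep_n(c)\exp(\xi)\exp\big(u(\xi)v_\xi^n(c)\big)\Gamma\qquad(c\in C).
\end{equation}
Consider the torus $\mathbf T=(\w/(L\cap\w))^{C\setminus\{0\}}$ and its
points
$$z_n(\xi)=\big(u(\xi)v_\xi^n(c)\big)_{c\ne0},\qquad
z_*=(-p(c))_{c\ne0}.$$
We have $\ep_n(c)\to\exp(p(c))$. So by \eqref{orbit} and continuity,
there are $r_0>0$ and an open set $\mathcal O\ni z_*$ such that, for most
$n$,
\begin{equation}\label{goal}
|\xi|\le r_0\ \text{ and }\ z_n(\xi)\in\mathcal O\quad
\Longrightarrow\quad n\in N_C(U).
\end{equation}

A character $\chi$ of $\mathbf T$ is a family $(\chi_c)_{c\ne0}$ of
linear functionals on $\w$ with integer values on $L\cap\w$. Put
$\chi_0=-\sum_{c\ne0}\chi_c$ and $\psi_\chi(f)=\sum_{c\in
C}\chi_c(f(c))$. Then $\psi_\chi$ is rational and vanishes on constants.
Modulo $1$, $\chi(z_n(\xi))$ equals
$$Q_{\chi,n}(\xi)=\psi_\chi(u(\xi)v_\xi^n),$$
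a real polynomial in $\xi$ of degree at most $m$ with no constant term.
Let $\Xi$ be the group of those $\chi$ for which $\psi_\chi\in\cB$. By
Lemma \ref{nodes}, $z_*$ lies in the annihilator $\Xi^\perp\subset\mathbf
T$.

\medskip
\noindent{\bf Claim:} {\em The coefficients of $Q_{\chi,n}$ are bounded
if and only if $\chi\in\Xi$.}

\medskip
If $\chi\in\Xi$, they are bounded by the definition of $\cB$. Conversely,
suppose that they are bounded, and consider the multilinear forms
$$\beta_j^n(\xi_0,\ldots,\xi_j)
=\psi_\chi(\ad\xi_1\cdots\ad\xi_j\,v^n_{\xi_0})\qquad(j\ge0).$$
The homogeneous part of $Q_{\chi,n}$ of degree $j+1$ is a fixed nonzero
multiple of $\beta_j^n(\xi,\ldots,\xi)$. So the symmetrization of
$\beta_j^n$ is bounded, and in particular $\beta_0^n$ is bounded. The
form $\beta_j^n$ is symmetric in $\xi_1,\ldots,\xi_j$. By \eqref{ident},
exchanging $\xi_0$ and $\xi_1$ changes it by
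$\pm\beta_0^n(\ad\xi_2\cdots\ad\xi_j[\xi_1,\xi_0])$, which is bounded.
Hence $\beta_j^n$ differs from its symmetrization by a bounded form, and
so it is bounded. This means that $\psi_\chi\in\cB$, and the Claim is
proved.

\medskip
For $0<r\le r_0$, let $\mu_{r,n}$ be the image under $z_n$ of normalized
Lebesgue measure on the Euclidean ball $|\xi|\le r$. Let $\mu_r$ be the
weak limit of $\mu_{r,n}$ along the ultrafilter. We use van der Corput's
estimate in the form of \cite[Proposition 2.1]{SW}: if $Q$ is a real
polynomial of degree at most $m$ with $Q(0)=0$, and $|Q|$ is the sum of
the absolute values of its coefficients, then
$$\Big|\int_{|\xi|\le1}e^{2\pi iQ(\xi)}\,d\xi\Big|=O(|Q|^{-1/m}).$$
The implied constant depends only on $m$ and the dimension.

By the Claim and this estimate, $\widehat{\mu_r}(\chi)=0$ for
$\chi\notin\Xi$. For $\chi\in\Xi$ the Claim gives
$\widehat{\mu_r}(\chi)\to1$ as $r\to0$. So, as $r\to0$, $\mu_r$ converges
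weakly to the Haar measure of $\Xi^\perp$. The support of this measure
contains $z_*$. Hence $\mu_r(\mathcal O)>0$ for some $r\le r_0$, and then
$\mu_{r,n}(\mathcal O)>0$ for most $n$. By \eqref{goal}, most $n$ belong
to $N_C(U)$. This contradicts the choice of the ultrafilter. \qed

\begin{rem}\label{limit}
The essential use of the metabelian hypothesis is \eqref{meta}. For a
general group, \eqref{dF} has the further term
$-\varphi([\zeta-\zeta(0),v_\xi])$, which we do not know how to control.
\end{rem}

\subsection{Proof of Corollary E}
Let $A=N_C(U)$. For $a\in A$, (P2) shows that $A-a$ contains $N_C(W)$ for
a nonempty open set $W$. So $A-a$ is a Nil$_d$ Bohr$_0$-set by Theorem D,
and Theorem B(2) applies with $k=d$. \qed

\section{Applications}\label{s-app}

The results of Sections \ref{s-C} and \ref{s-AB} also describe the sets
of common differences outside the nilpotent setting, and allow several
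lengths to be prescribed together.

\subsection{Sets of recurrence}
For a measure preserving system $(X,\mu,T)$ and a measurable set $B$, put
$$N_d^\mu(B)=\{n\in\Z:\mu(B\cap T^{-n}B\cap\ldots\cap T^{-dn}B)>0\}.$$
Following \cite{HSY}, a set of \emph{$d$-recurrence} is a set meeting
every $N_d^\mu(B)$ with $\mu(B)>0$. A set of \emph{$d$-topological
recurrence} is a set meeting every $N_d(U)$ with $U$ nonempty and open in
a minimal system.

\begin{thm}
Let $d\ge2$ and let $A\subset\Z$ be symmetric with $0\in A$.
\begin{enumerate}
\item $A=N_d(S)$ for a syndetic set $S$ if and only if $\Z\setminus A$ is
not a set of $d$-topological recurrence.
\item $A=N_d(U)$ for an open set $U$ in a minimal system if and only if
none of the sets $\Z\setminus(A-a)$, $a\in A$, is a set of
$d$-topological recurrence.
\item $A=N_d^\mu(B)$ for a measurable set $B$ in an ergodic system if and
only if none of the sets $\Z\setminus(A-a)$, $a\in A$, is a set of
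$d$-recurrence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) follows from Theorem \ref{upward}, (P3) and the correspondence
principle.

In (2) and (3), necessity follows from (P2) and its measurable analogue.
For sufficiency in (2), choose for each $a\in A$ a nonempty open set
$W_a$ in a minimal system with $N_d(W_a)\subset A-a$. Take a minimal
subsystem of the product of these systems and an irrational rotation, and
apply Theorem \ref{fixed}.

For (3), choose sets $W_a$ of positive measure with $N_d^\mu(W_a)\subset
A-a$. By the ergodic decomposition their systems may be taken ergodic.
Take an ergodic joining of these systems and an irrational rotation, and
let $\pi$ be the projection to the circle. Lemmas \ref{nomix} and
\ref{one} are identities and inclusions between sets, so they apply to
measurable sets. Hence the proofs of Theorems \ref{union} and \ref{fixed}
go through with $N_d^\mu$ in place of $N_C$, sets of positive measure in
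place of nonempty open sets, and ergodicity in place of minimality.
\end{proof}

\subsection{Several lengths at once}
Passing to subprogressions shows that $\lambda N_i(U)\subset N_j(U)$
whenever $\lambda\in\Z$ and $|\lambda|j\le i$. For the sets in Theorem
B(2) there is no other constraint.

\begin{thm}
Let $d\ge2$. For $2\le j\le d$ let $A_j\ni0$ be a set such that $A_j-a$
is a Nil$_j$ Bohr$_0$-set for each $a\in A_j$. Assume that $\lambda
A_i\subset A_j$ whenever $\lambda\in\Z$ and $|\lambda|j\le i$. Then there
is an open set $U$ in a minimal $d$-step pro-nilsystem with
$$N_j(U)=A_j\qquad(2\le j\le d).$$
\end{thm}

\begin{proof}
As in the proof of Theorem B(2), there is a minimal $d$-step
pro-nilsystem $Y$, with an irrational rotation as a factor, such that for
all $j$ and $a\in A_j$ the set $A_j-a$ contains some $N_j(W)$ with
$W\subset Y$ nonempty and open.

Fix $i$ and $a\in A_i$. Intersecting finitely many translates, we find a
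nonempty open $W$ with $\lambda a+N_j(W)\subset A_j$ whenever $2\le j\le
d$ and $|\lambda|j\le i$. Shrink $W$ so that Lemma \ref{one} applies with
$C=\{0,\ldots,i\}$ and each $C'=\{0,\ldots,j\}$. Then
$V_{i,a}=\bigcup_{c=0}^iT^{ca}W$ satisfies $a\in N_i(V_{i,a})$, and
$N_j(V_{i,a})\subset A_j$ for $2\le j\le d$. Apply Theorem \ref{union},
with $D=d$, to all the sets $V_{i,a}$.
\end{proof}

For example, if $d\ge3$ we may take $A_j=\Z$ for $j<d$. By (P3) we get a
syndetic set which contains $d$-term progressions of every difference,
while the differences of its $(d+1)$-term progressions form exactly the
prescribed set $A_d$.

\begin{thebibliography}{99}

\bibitem{A} R. Alweiss, \emph{New obstacles to multiple recurrence},
arXiv:2511.21680.

\bibitem{AF} R. Alweiss and S. Farhangi, \emph{$2$-large sets and
nil-Bohr recurrence: a disproof of the $2$-large is large conjecture},
arXiv:2610.16605.

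\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence
and nilsequences}, with an appendix by I. Ruzsa, Invent. Math.
\textbf{160} (2005), 261--303.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of
nilpotent Lie groups and their applications. Part I}, Cambridge
University Press, 1990.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal
structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge
University Press, 1998.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, \emph{Sets of
$k$-recurrence but not $(k+1)$-recurrence}, Ann. Inst. Fourier
\textbf{56} (2006), 839--849.

\bibitem{G} B. Green, \emph{On Alweiss's example for multiple
recurrence}, arXiv:2607.24594.

\bibitem{Ha} J. A. Haight, \emph{Difference covers which have small
$k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{He} F. Hern\'andez, \emph{Multiple polynomial recurrence in Weyl
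systems}, arXiv:2504.19899.

\bibitem{HK} B. Host and B. Kra, \emph{Nil-Bohr sets of integers},
Ergodic Theory Dynam. Systems \textbf{31} (2011), 113--142.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Variations on
topological recurrence}, Monatsh. Math. \textbf{179} (2016), 57--89.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr$_0$-sets,
Poincar\'e recurrence and generalized polynomials}, arXiv:1109.3636.

\bibitem{HSY2} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr-sets and
almost automorphy of higher order}, Mem. Amer. Math. Soc. \textbf{241}
(2016), no. 1143.

\bibitem{L} A. Leibman, \emph{Pointwise convergence of ergodic averages
for polynomial sequences of translations on a nilmanifold}, Ergodic
Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{R} I. Z. Ruzsa, \emph{More differences than multiple sums},
arXiv:1601.04146.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals
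related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001),
789--800.

\bibitem{V} W. A. Veech, \emph{The equicontinuous structure relation for
minimal Abelian transformation groups}, Amer. J. Math. \textbf{90}
(1968), 723--732.

\end{thebibliography}

\end{document}
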